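\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ov}{\overline}

\begin{document}

\title{The Weisfeiler-Leman dimension of permutation graphs is two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof that the Weisfeiler-Leman dimension of the
class of permutation graphs equals~2. This improves the upper bound~18
(Guo, Gavrilyuk and Ponomarenko, 2023).
\end{abstract}

\maketitle

\section{Introduction}

The $d$-dimensional Weisfeiler-Leman algorithm ($d$-{\bf dim WL}) tries to tell
two graphs apart by repeatedly refining a coloring of their $d$-tuples of
vertices \cite{WL,CFI}. The case $d=1$ is the naive refinement of vertex
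colors, and $d=2$ is the original algorithm of Weisfeiler and Leman. The
{\bf WL dimension} of a class of graphs is the least $d$ for which the $d$-dim
WL distinguishes each graph of the class from every graph, in the class or not,
that is not isomorphic to it \cite{Grohe}. No such $d$ exists for the class of
all graphs \cite{CFI}. On the other hand, $d=2$ suffices for interval graphs
\cite{EPT}, for distance-hereditary graphs \cite{GNP} and, according to a
recent preprint, for planar graphs \cite{GMRV}.

This paper deals with {\bf permutation graphs}. These are the graphs whose
vertex set carries two linear orders such that two vertices are adjacent
exactly when the orders disagree on them; see \cite{G} for background.
Colbourn \cite{C} tested their isomorphism in polynomial time by means of
transitive orientations and modules. Gru{\ss}ien \cite{Gruss} showed that
fixed-point logic with counting captures polynomial time on this class, so its
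WL dimension is finite. Guo, Gavrilyuk and Ponomarenko \cite{GGP} proved that
the dimension is at most~$18$, the best bound known to us. Their proof rests on
the implication classes of edges, Colbourn's decomposition, and the extensions
and separability numbers of coherent configurations. We determine the exact
value without these tools.

\begin{theorem}\label{thm:main}
The class of permutation graphs has Weisfeiler-Leman dimension~$2$.
\end{theorem}

Two subclasses were known to have dimension $2$ or $3$. One is the class of
bipartite permutation graphs \cite{PR}. The other is the class of graphs of
twin-width at most~$1$, which are permutation graphs by \cite{AJK}; it was
treated by Heinrich, Lichter, Pakhomenko and Ra{\ss}mann \cite{HLPR}, who left
the exact value open. Our example for the lower bound, $K_{3,3}$, belongs to
both subclasses, so both questions are settled.

\begin{corollary}
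The bipartite permutation graphs and the graphs of twin-width at most~$1$ both
form classes of Weisfeiler-Leman dimension~$2$.
\end{corollary}

Here is the idea of the proof. If one set of vertices precedes another in one
of the two orders, then the neighborhoods between the two sets are nested, and
nested sets of equal size coincide. Now separate the first vertex of one order
from all the others, and keep splitting classes according to the number of
neighbors in another class. Of any two classes, one will always precede the
other in one of the orders. Hence the process can stop only at a partition into
modules (Lemma~\ref{lm:key}). In particular, if all proper modules are
singletons, then naive refinement separates all vertices once a single suitable
vertex is individualized. In general, we merge the modules obtained from all
starting vertices of the same color. The resulting partition is seen by the
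$2$-dim WL, and induction applies to its classes.

Several ingredients have earlier sources. Refining a partition from an extreme
vertex until only modules remain is the idea behind the ordered vertex
partitioning of McConnell and Spinrad \cite{MS}; Lemma~\ref{lm:key} is a
counting version of it. The nestedness of neighborhoods across a cut of a
permutation diagram is well known, see \cite{BV}. Induction over modules is used
in \cite{C,Gruss,GGP}, and \cite{HLPR} contains a general method for lifting
identification results from the prime graphs of a hereditary class to the whole
class. Lemma~\ref{lm:union} belongs to Gallai's theory \cite{Gallai}, and the
facts in Section~\ref{sect:wl} are standard for coherent configurations
\cite{CP}. Everything needed for Theorem~\ref{thm:main} is proved below.

Section~\ref{sect:perm} contains two lemmas on modules, and
Section~\ref{sect:wl} contains the properties of the $2$-dim WL that we use.
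They are combined in Section~\ref{sect:main}.

\subsection*{Notation.}
For binary relations $r$ and $s$, we write $r^*$ for the transpose of $r$, and
$r\cdot s$ for the set of pairs $(\alpha,\beta)$ such that
$(\alpha,\gamma)\in r$ and $(\gamma,\beta)\in s$ for some~$\gamma$. We put
$\alpha r=\{\beta:\ (\alpha,\beta)\in r\}$. Thus, if $r$ is an equivalence
relation, then $\alpha r$ is the class of~$\alpha$.

\section{Permutation graphs and their modules}\label{sect:perm}

\subsection{Basic definitions.}
A {\bf graph} $X=(\Omega,E)$ consists of a non-empty finite set $\Omega$ and a
symmetric irreflexive relation $E$ on it. Its complement is denoted by
$\ov X=(\Omega,\ov E)$, and the subgraph induced on $\Delta\subseteq\Omega$ by
$X_\Delta$. A permutation graph is always considered together with two linear
orders $<_1$ and $<_2$ that define it. Restricting the orders shows that its
induced subgraphs are permutation graphs.

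A partition of $\Omega$ is {\bf equitable} if any two vertices in the same class
have equally many neighbors in each class.

\subsection{Modules.}
A non-empty set $\Delta\subseteq\Omega$ is a {\bf module} of $X$ if each vertex
outside $\Delta$ is adjacent to all vertices of $\Delta$ or to none of them. It
is {\bf proper} if $\Delta\ne\Omega$. The graphs $X$ and $\ov X$ have the same
modules. A partition of $\Omega$ consists of modules if and only if
$\Delta\times\Gamma\subseteq E$ or $\Delta\times\Gamma\subseteq\ov E$ for any
two distinct classes $\Delta$ and $\Gamma$.

\begin{lemma}\label{lm:union}
If $X$ and $\ov X$ are connected, then the union of two intersecting proper
modules of $X$ is a proper module.
\end{lemma}

\begin{proof}
Let $\Delta$ and $\Gamma$ be the two modules, and let
$\beta\in\Delta\cap\Gamma$. A vertex outside $\Delta\cup\Gamma$ is adjacent to
all of $\Delta\cup\Gamma$ if it is adjacent to $\beta$, and to none of it
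otherwise. So $\Delta\cup\Gamma$ is a module. Suppose that it equals $\Omega$,
and take $\gamma\in\Gamma\setminus\Delta$. Passing to $\ov X$ if necessary, we
may assume that $\gamma$ has no neighbors in $\Delta$. A vertex outside $\Gamma$
lies in $\Delta$, so it is not adjacent to $\gamma$, and hence has no neighbors
in the module $\Gamma$. This contradicts connectivity.
\end{proof}

The next lemma is the only place where we argue with the two orders.

\begin{lemma}\label{lm:key}
Let $X=(\Omega,E)$ be a permutation graph with $|\Omega|\ge2$, and let $\alpha$
be its least vertex with respect to $<_1$. Let $\sigma$ be an equitable
partition having $\{\alpha\}$ as a class. Then $\Omega$ can be partitioned into
proper modules, each of which is a union of classes of~$\sigma$.
\end{lemma}

\begin{proof}
We say that $\Delta$ precedes $\Gamma$ in $<_i$ if $\delta<_i\gamma$ for all
$\delta\in\Delta$ and $\gamma\in\Gamma$. Two sets are {\bf separated} if one of
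them precedes the other in $<_1$ or in $<_2$. Consider the partitions of
$\Omega$ whose classes are pairwise separated and are unions of classes
of~$\sigma$. One of them is $\{\{\alpha\},\Omega\setminus\{\alpha\}\}$. Let
$\pi$ be one with the largest number of classes. Then $|\pi|\ge2$, and it
suffices to show that every $\Delta\in\pi$ is a module.

Take another class $\Gamma\in\pi$. Let $<_i$ be an order separating $\Delta$ and
$\Gamma$, and let $<_j$ be the other order. For $\delta\in\Delta$, the
definition of a permutation graph gives
\[
\delta E\cap\Gamma=
\begin{cases}
\{\gamma\in\Gamma:\ \gamma<_j\delta\} & \text{if $\Delta$ precedes $\Gamma$ in $<_i$,}\\
\{\gamma\in\Gamma:\ \delta<_j\gamma\} & \text{if $\Gamma$ precedes $\Delta$ in $<_i$.}
\end{cases}
\]
So these sets are nested, and the function $d(\delta)=|\delta E\cap\Gamma|$ is
monotone on $(\Delta,<_j)$. By monotonicity, the level sets of $d$ are pairwise
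separated. As subsets of $\Delta$, they are also separated from the other
classes of $\pi$. Finally, they are unions of classes of $\sigma$, because
$\sigma$ is equitable and both $\Delta$ and $\Gamma$ are such unions. Thus we
may replace $\Delta$ in $\pi$ by these level sets, and the maximality of $|\pi|$
forces $d$ to be constant.

Being nested and of equal size, the sets $\delta E\cap\Gamma$, $\delta\in\Delta$,
all coincide. Since $\Gamma$ was arbitrary, $\Delta$ is a module.
\end{proof}

\section{The Weisfeiler-Leman coloring and invariant relations}\label{sect:wl}

\subsection{The coloring.}
The $2$-dim WL colors the ordered pairs of vertices of a graph $(\Omega,E)$ as
follows. The color $c_0(\alpha,\beta)$ records whether $\alpha$ and $\beta$ are
equal, adjacent, or neither, and
\[
c_{k+1}(\alpha,\beta)=\Bigl(c_k(\alpha,\beta),\
\{\!\{(c_k(\alpha,\gamma),c_k(\gamma,\beta)):\ \gamma\in\Omega\}\!\}\Bigr),
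\]
where the double braces denote a multiset. Two graphs are {\bf distinguished} if
their multisets of colors $c_k$ differ for some~$k$.

Let $X=(\Omega,E)$ and $X'=(\Omega',E')$ be graphs with disjoint vertex sets,
and put $W=\Omega^2\cup(\Omega')^2$. For two pairs in $W$, we write
$(\alpha_1,\beta_1)\equiv(\alpha_2,\beta_2)$ if they have the same color $c_k$
for every $k$, each color being computed in the graph that contains the pair. We
abbreviate $(\alpha_1,\alpha_1)\equiv(\alpha_2,\alpha_2)$ to
$\alpha_1\equiv\alpha_2$. We write $X\equiv X'$ if $\alpha\equiv\alpha'$ for
some $\alpha\in\Omega$ and $\alpha'\in\Omega'$.

The partitions of the finite set $W$ given by $c_0,c_1,\ldots$ become finer and
finer. So for all large $k$, the relation $\equiv$ on $W$ is just equality of
the colors $c_k$. In particular, $X\equiv X'$ whenever $X$ and $X'$ are not
distinguished.

Suppose that $(\alpha_1,\beta_1)\equiv(\alpha_2,\beta_2)$, where the two pairs
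lie in the same graph or in different ones. Then:
\begin{enumerate}
\item[(W1)] $(\beta_1,\alpha_1)\equiv(\beta_2,\alpha_2)$;
\item[(W2)] there is a bijection $\gamma_1\mapsto\gamma_2$ from the vertex set
containing $\alpha_1$ onto the one containing $\alpha_2$ such that
$(\alpha_1,\gamma_1)\equiv(\alpha_2,\gamma_2)$ and
$(\gamma_1,\beta_1)\equiv(\gamma_2,\beta_2)$;
\item[(W3)] $\alpha_1\equiv\alpha_2$ and $\beta_1\equiv\beta_2$.
\end{enumerate}
Indeed, (W1) holds because $c_k(\alpha,\beta)$ determines $c_k(\beta,\alpha)$,
by induction on~$k$. Property (W2) expresses the equality of the colors
$c_{k+1}$ for a large~$k$. The bijection in (W2) must take $\alpha_1$ to
$\alpha_2$ and $\beta_1$ to $\beta_2$, which gives (W3).

For $\alpha\in\Omega$, let $\sigma_\alpha$ be the partition of $\Omega$ in which
$\beta_1$ and $\beta_2$ share a class if and only if
$(\alpha,\beta_1)\equiv(\alpha,\beta_2)$.

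\begin{lemma}\label{lm:equitable}
The partition $\sigma_\alpha$ is equitable and has $\{\alpha\}$ as a class.
\end{lemma}

\begin{proof}
If $(\alpha,\beta_1)\equiv(\alpha,\beta_2)$, then the bijection in (W2)
preserves each class of $\sigma_\alpha$ and takes $\beta_1E$ onto $\beta_2E$.
The second assertion follows from the definition of~$c_0$.
\end{proof}

\subsection{Invariant relations.}
A subset of $W$ is an {\bf invariant relation} if it is a union of classes
of~$\equiv$. Examples are the diagonal, $E\cup E'$, and $\ov E\cup\ov{E'}$.
Invariant relations are closed under unions, under transposition by (W1), and
under products by (W2). Consequently, the equivalence relation on
$\Omega\cup\Omega'$ generated by an invariant relation is invariant.

\begin{lemma}\label{lm:transfer}
Let $r$, $s$, $t$ be invariant relations, and let $\alpha_1\equiv\alpha_2$. Then
$t$ intersects $\alpha_1r\times\alpha_1s$ if and only if it intersects
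$\alpha_2r\times\alpha_2s$.
\end{lemma}

\begin{proof}
The relation $t$ intersects $\alpha r\times\alpha s$ exactly when
$(\alpha,\alpha)$ belongs to the invariant relation $r\cdot t\cdot s^*$.
\end{proof}

\begin{lemma}\label{lm:restriction}
Let $e$ be an invariant equivalence relation on $\Omega\cup\Omega'$. If
$\alpha\in\Omega$, $\alpha'\in\Omega'$ and $\alpha\equiv\alpha'$, then
$X_{\alpha e}\equiv X'_{\alpha'e}$.
\end{lemma}

\begin{proof}
Put $\Delta=\alpha e$ and $\Delta'=\alpha'e$. Let $\beta,\gamma\in\Delta$ and
$\beta',\gamma'\in\Delta'$ satisfy $(\beta,\gamma)\equiv(\beta',\gamma')$ with
respect to $X$ and $X'$. We show by induction on $k$ that all such pairs have
equal colors $c_k$ in $X_\Delta$ and $X'_{\Delta'}$. This is clear for $k=0$.
Since $e$ is invariant, the bijection given by (W2) for these two pairs takes
$\Delta=\beta e$ onto $\Delta'=\beta'e$. By the induction hypothesis, it matches
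the two multisets that define $c_{k+1}$ in $X_\Delta$ and $X'_{\Delta'}$. This
completes the induction. Now apply the result to $(\alpha,\alpha)$ and
$(\alpha',\alpha')$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:main}

The orders $123456$ and $456123$ define the permutation graph $K_{3,3}$. The
$1$-dim WL does not distinguish it from the triangular prism, since both graphs
are cubic and have six vertices. So the dimension is at least~$2$.

For the upper bound, let $X=(\Omega,E)$ be a permutation graph and
$X'=(\Omega',E')$ any graph with $X\equiv X'$. We prove that $X\cong X'$ by
induction on $|\Omega|$. By (W2) and (W3), there is a bijection
$f\colon\Omega\to\Omega'$ with $\beta\equiv f(\beta)$ for all $\beta\in\Omega$.
This settles the case $|\Omega|=1$, so let $|\Omega|\ge2$. If $e$ is an
invariant equivalence relation and $\Omega$ is not one of its classes, then
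Lemma~\ref{lm:restriction} and the induction hypothesis give
\begin{equation}\label{eq:ind}
X_{\beta e}\cong X'_{\beta'e}\qquad
\text{whenever }\ \beta\in\Omega,\ \ \beta'\in\Omega',\ \ \beta\equiv\beta'.
\end{equation}

\medskip
\noindent{\bf Case 1:} $X$ or $\ov X$ is disconnected.
Suppose that $X$ is disconnected, and let $e$ be the equivalence relation
generated by $E\cup E'$. By \eqref{eq:ind}, the connected components containing
$\beta$ and $f(\beta)$ are isomorphic for every $\beta\in\Omega$. So for each
connected graph $Y$, the components isomorphic to $Y$ cover equally many
vertices in $X$ and in $X'$. Hence the two graphs have equally many such
components, and $X\cong X'$. If $\ov X$ is disconnected, the same argument with
$\ov E\cup\ov{E'}$ gives $\ov X\cong\ov{X'}$.

\medskip
\noindent{\bf Case 2:} $X$ and $\ov X$ are connected.
Let $\alpha$ be the least vertex of $X$ with respect to~$<_1$. By
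Lemmas~\ref{lm:key} and~\ref{lm:equitable}, there is a partition of $\Omega$
into proper modules $\Delta_1,\ldots,\Delta_m$ that are unions of classes of
$\sigma_\alpha$. Choose such a partition with $m$ as small as possible. Let
$r_i$ be the smallest invariant relation containing $\{\alpha\}\times\Delta_i$.
As $\Delta_i$ is a union of classes of $\sigma_\alpha$, we have
$\alpha r_i=\Delta_i$.

Let $\gamma$ be a vertex of either graph. If $\gamma\not\equiv\alpha$, then all
the sets $\gamma r_i$ are empty by (W3). If $\gamma\equiv\alpha$, then the
bijection given by (W2) for $(\alpha,\alpha)\equiv(\gamma,\gamma)$ takes each
$\Delta_i$ onto $\gamma r_i$. So the sets $\gamma r_1,\ldots,\gamma r_m$
partition the vertex set containing $\gamma$. Moreover, Lemma~\ref{lm:transfer}
with $t=E\cup E'$ and with $t=\ov E\cup\ov{E'}$ shows that, for $i\ne j$,
\begin{equation}\label{eq:between}
\gamma r_i\times\gamma r_j\ \text{ consists of }\
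\begin{cases}
\text{edges} & \text{if }\Delta_i\times\Delta_j\subseteq E,\\
\text{non-edges} & \text{if }\Delta_i\times\Delta_j\subseteq\ov E.
\end{cases}
\end{equation}
In particular, every non-empty set $\gamma r_i$ is a proper module of the graph
containing it.

Let $e$ be the equivalence relation generated by $\bigcup_i r_i^*\cdot r_i$. It
is invariant, and it is the smallest equivalence relation for which every set
$\gamma r_i$ lies in one class. Thus a class of $e$ in $\Omega$ can be built
from one of the modules $\gamma r_i$ by successively adding others, each of
which intersects the set built so far. By Lemma~\ref{lm:union}, this class is a
proper module of~$X$. It is also a union of some of the sets
$\Delta_i=\alpha r_i$. By the minimality of $m$, the classes of $e$ in $\Omega$
are therefore exactly $\Delta_1,\ldots,\Delta_m$.

Put $\alpha'=f(\alpha)$ and $\Delta'_i=\alpha'r_i$. Each $\Delta'_i$ lies in one
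class of $e$. By Lemma~\ref{lm:transfer} with $t=e$, no two of them lie in the
same class. So the classes of $e$ in $\Omega'$ are exactly
$\Delta'_1,\ldots,\Delta'_m$. For $\beta\in\Delta_i$, property (W2) provides
$\beta'\in\Delta'_i$ with $(\alpha,\beta)\equiv(\alpha',\beta')$, and then
$\beta\equiv\beta'$ by (W3). Hence \eqref{eq:ind} yields isomorphisms
\[
g_i\colon X_{\Delta_i}\to X'_{\Delta'_i},\qquad i=1,\ldots,m.
\]
By \eqref{eq:between} with $\gamma=\alpha'$, their union also preserves
adjacency and non-adjacency between distinct classes. It is therefore an
isomorphism from $X$ to $X'$.\qed

\end{document}
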